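\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A remark on the Moser-Trudinger and Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Battaglia and Mancini proved that, for an open set $\Omega\subset\R^N$, the Moser-Trudinger supremum $S(\Omega)$ is finite exactly when the first Dirichlet eigenvalue $\lambda_1(\Omega)$ of the $N$-Laplacian is positive. We give a short proof by showing that
$$S(\Omega)\le S(B_R),\qquad R=4\lambda_1(\Omega)^{-1/N}.$$
The comparison involves no estimate of exponentials. Each function on $\Omega$ is replaced by one function on the ball $B_R$, without increasing the Dirichlet energy and without decreasing any $L^q$ norm with $q\ge N$.
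\end{abstract}

\section*{Introduction}

The subject of this note is the sharp Moser-Trudinger inequality on Euclidean domains of possibly infinite measure.

Let $N\ge2$. On a bounded domain, Trudinger \cite{Tru} showed that the integral of $\exp(\alpha|u|^{N/(N-1)})$ is bounded, for some $\alpha>0$, among all $u\in W^{1,N}_0$ with $\int|\nabla u|^N\,dx\le1$. Moser \cite{Mos} found the largest admissible $\alpha$, namely $\alpha_N:=N\omega_{N-1}^{1/(N-1)}$, where $\omega_{N-1}$ is the area of the unit sphere of $\R^N$. On a general open set $\Omega\subset\R^N$ one keeps only the powers of order at least $N$ in the exponential series,
\begin{equation}\label{eq:phi}
\Phi(u):=\sum_{j=N-1}^{\infty}\frac{\alpha_N^j}{j!}|u|^{\frac{jN}{N-1}}
=e^{\alpha_N|u|^{\frac N{N-1}}}-\sum_{j=0}^{N-2}\frac{\alpha_N^j}{j!}|u|^{\frac{jN}{N-1}}.
\end{equation}
The Moser-Trudinger inequality on $\Omega$ is then the statement
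$$S(\Omega):=\sup\left\{\int_\Omega\Phi(u)\,dx:\ u\in W^{1,N}_0(\Omega),\ \int_\Omega|\nabla u|^N\,dx\le1\right\}<+\infty,$$
and Poincar\'e's inequality is the statement
$$\lambda_1(\Omega):=\inf_{0\not\equiv u\in W^{1,N}_0(\Omega)}\frac{\int_\Omega|\nabla u|^N\,dx}{\int_\Omega|u|^N\,dx}>0.$$
Gi.~Mancini and Sandeep \cite{MS} proved that the two are equivalent on simply connected planar domains, and Battaglia and Ga.~Mancini \cite[Theorem 1.2]{BM} proved it for all domains in all dimensions. The simplest earlier proof known to us is due to Fontana, Morpurgo and Qin \cite[Theorem 1]{FMQ}. It covers every complete manifold on which Moser's inequality holds uniformly on sets of small measure.

Both \cite{BM} and \cite{FMQ} follow a scheme that Ruf \cite{Ruf} used for the full Sobolev norm; see also Lam and Lu \cite{LL}. One cuts $u\ge0$ at a height $t$ and applies Moser's inequality to a renormalization of $(u-t)^+$. To return to $u$, one splits the power $((u-t)^++t)^{N/(N-1)}$ by an inequality whose parameter is tuned to $u$, and then bounds the resulting exponential error. The region where $u$ is small needs an estimate of its own.

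Here we avoid these steps by keeping the upper part of $u$ at its original height. We symmetrize it and place it on a truncated cone, which takes the place of the lower part $\min\{u,t\}$. The height $t$ is chosen so that the flat part of the cone has the same $L^N$ norm as $\min\{u,t\}$. This one identity shows both that the energy does not increase and that no $L^q$ norm with $q\ge N$ decreases (Lemma \ref{lem:comparison}). Hence $S(\Omega)$ is at most the supremum of a ball (Theorem \ref{thm:main}).

The idea of applying Poincar\'e's inequality to the lower part, and the P\'olya-Szeg\H o inequality to the upper part, is from \cite{BM}. To our knowledge the choice of height, the replacement by a cone and the resulting comparison are new.

Section one contains the whole proof. Section two, which is not needed for it, obtains two related inequalities from the same construction.

\section{The Moser-Trudinger inequality by comparison with a ball}

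We write $B_R$ for the open ball of radius $R$ centered at the origin, and $|E|$ for the Lebesgue measure of $E$. The space $W^{1,N}_0(\Omega)$ is the closure of $C^\infty_c(\Omega)$ in $W^{1,N}(\R^N)$. As in \cite{BM}, the starting point is the classical inequality on a ball \cite{Mos}.

\begin{theorem}[Moser]\label{thm:moser}
There is a constant $c_N$ such that, for all $R>0$ and all $v\in W^{1,N}_0(B_R)$ with $\int_{B_R}|\nabla v|^N\,dx\le1$,
$$\int_{B_R}e^{\alpha_N|v|^{\frac N{N-1}}}\,dx\le c_N|B_R|.$$
\end{theorem}

We prove the theorem of Battaglia and Mancini in the following quantitative form.

\begin{theorem}\label{thm:main}
Let $N\ge2$ and let $\Omega\subset\R^N$ be a nonempty open set. Then $S(\Omega)<+\infty$ if and only if $\lambda_1(\Omega)>0$. In that case, with $R=4\lambda_1(\Omega)^{-1/N}$,
$$\frac{\alpha_N^{N-1}}{(N-1)!\,\lambda_1(\Omega)}\le S(\Omega)\le S(B_R)\le\frac{4^Nc_N|B_1|}{\lambda_1(\Omega)}.$$
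\end{theorem}

The only other tool is the Schwarz symmetrization; see \cite{Bae,BZ}. For $0\le f\in W^{1,N}(\R^N)$, let $f^*\ge0$ be the radial function such that, for every $s>0$, the set $\{f^*>s\}$ is the centered ball of measure $|\{f>s\}|$. Then $f^*\in W^{1,N}(\R^N)$ and
\begin{equation}\label{eq:schwarz}
\int_{\R^N}|\nabla f^*|^N\,dx\le\int_{\R^N}|\nabla f|^N\,dx,
\qquad
\int_{\R^N}G(f^*)\,dx=\int_{\R^N}G(f)\,dx
\end{equation}
for every continuous nondecreasing $G$ on $[0,+\infty)$ with $G(0)=0$. The first property is the P\'olya-Szeg\H o inequality, and the second is equimeasurability.

The theorem will follow from one lemma, in which $\Phi$ plays no role.

\begin{lemma}\label{lem:comparison}
Assume $\lambda_1(\Omega)>0$ and set $r=2\lambda_1(\Omega)^{-1/N}$. For every $u\in W^{1,N}_0(\Omega)$ there is a radial function $0\le v\in W^{1,N}_0(B_{2r})$ such that
$$\int_{B_{2r}}|\nabla v|^N\,dx\le\int_\Omega|\nabla u|^N\,dx
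\quad\text{and}\quad
\int_\Omega|u|^q\,dx\le\int_{B_{2r}}v^q\,dx\quad\text{for all }q\ge N.$$
\end{lemma}

\begin{proof}
Replacing $u$ by $|u|$, we may assume $u\ge0$.

\emph{Construction.} The function $s\mapsto\int_\Omega\min\{u,s\}^N\,dx-s^N|B_r|$ is continuous on $[0,+\infty)$, vanishes at $0$ and tends to $-\infty$. Let $t\ge0$ be its largest zero. The truncations $w=\min\{u,t\}$ and $f=(u-t)^+$ belong to $W^{1,N}_0(\Omega)$, and
\begin{equation}\label{eq:level}
\int_\Omega w^N\,dx=t^N|B_r|.
\end{equation}
For $s>t$ we have $s^N|\{u>s\}|\le\int_\Omega\min\{u,s\}^N\,dx<s^N|B_r|$, so $f^*$ vanishes outside $B_r$. Define
$$v:=f^*+t\eta\in W^{1,N}_0(B_{2r}),\qquad\eta(x):=\min\left\{1,\left(2-|x|/r\right)^+\right\}.$$

\emph{Energy.} By $|\nabla\eta|\le1/r$, identity \eqref{eq:level} and Poincar\'e's inequality,
\begin{equation}\label{eq:cone}
\int_{B_{2r}}|\nabla(t\eta)|^N\,dx\le\left(\frac2r\right)^Nt^N|B_r|=\lambda_1(\Omega)\int_\Omega w^N\,dx\le\int_\Omega|\nabla w|^N\,dx.
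\end{equation}
Since $\nabla\eta=0$ in $B_r$ and $\nabla f^*=0$ almost everywhere outside $B_r$, \eqref{eq:schwarz} and \eqref{eq:cone} give
$$\int_{B_{2r}}|\nabla v|^N\,dx\le\int_\Omega|\nabla f|^N\,dx+\int_\Omega|\nabla w|^N\,dx=\int_\Omega|\nabla u|^N\,dx.$$

\emph{Norms.} Let $q\ge N$. As $0\le w\le t$, identity \eqref{eq:level} gives $\int_\Omega w^q\,dx\le t^q|B_r|$. We integrate the pointwise identity $u^q=w^q+\left((f+t)^q-t^q\right)$ and use \eqref{eq:schwarz} with $G(s)=(s+t)^q-t^q$:
$$\int_\Omega u^q\,dx\le t^q|B_r|+\int_{B_r}\left((f^*+t)^q-t^q\right)dx=\int_{B_r}v^q\,dx.$$
This proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Keeping only the first term of the series \eqref{eq:phi} gives the lower bound, and shows that $S(\Omega)=+\infty$ when $\lambda_1(\Omega)=0$.

Suppose $\lambda_1(\Omega)>0$. If $u$ is admissible for $S(\Omega)$, then the function $v$ of Lemma \ref{lem:comparison} is admissible for $S(B_R)$, since $R=2r$. Every term of the series \eqref{eq:phi} is a positive multiple of $|u|^q$ with $q\ge N$. Summing over these terms and using Theorem \ref{thm:moser}, we get
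$$\int_\Omega\Phi(u)\,dx\le\int_{B_R}\Phi(v)\,dx\le S(B_R)\le c_N|B_R|=\frac{4^Nc_N|B_1|}{\lambda_1(\Omega)}.$$
Taking the supremum over $u$ completes the proof.
\end{proof}

\begin{remark}
The finiteness of $S(\Omega)$ uses Theorem \ref{thm:moser} only for radial functions, where it is a one-dimensional inequality. So there is a single symmetrization in the whole argument, even counting the proof of Moser's theorem. The proof in \cite{FMQ} does not symmetrize, but it starts from Moser's inequality on arbitrary sets of bounded measure. In $\R^N$ that input comes either from \eqref{eq:schwarz} and the radial inequality, which are all that we use, or from a sharp estimate for Riesz potentials. On the other hand, our argument is Euclidean and does not recover the results of \cite{FMQ} on manifolds.
\end{remark}

\section{The Moser-Trudinger inequality for other norms and functionals}

Poincar\'e's inequality was used only in \eqref{eq:cone}, to bound the energy of the cone. Changing that line gives two other known results. The first is due to Ruf \cite{Ruf} for $N=2$ and to Li and Ruf \cite{LR} in general; we obtain it with the bound $S(B_4)$.

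\begin{theorem}
If $u\in W^{1,N}(\R^N)$ and $\int_{\R^N}\left(|\nabla u|^N+|u|^N\right)dx\le1$, then $\int_{\R^N}\Phi(u)\,dx\le S(B_4)$.
\end{theorem}

\begin{proof}
Construct $v$ as in Lemma \ref{lem:comparison}, with $\Omega=\R^N$ and $r=2$. In place of \eqref{eq:cone} we have
$$\int_{B_4}|\nabla(t\eta)|^N\,dx\le t^N|B_2|=\int_{\R^N}w^N\,dx\le\int_{\R^N}|u|^N\,dx.$$
Hence $\int_{B_4}|\nabla v|^N\,dx\le1$. The comparison of the $L^q$ norms is unchanged, and we sum the series as before.
\end{proof}

The second result, pointed out in \cite[Remark 1.7]{BM}, allows the exponential series to start at any nonconstant term.

\begin{theorem}
Let $\Omega\subset\R^N$ be open, let $k\ge1$ be an integer and set $m=\frac{kN}{N-1}$. Then
$$\sup_{u\in W^{1,N}_0(\Omega),\ \int_\Omega|\nabla u|^Ndx\le1}\ \int_\Omega\sum_{j=k}^\infty\frac{\alpha_N^j}{j!}|u|^{\frac{jN}{N-1}}\,dx<+\infty$$
if and only if there is $C>0$ such that $\|u\|_{L^m(\Omega)}\le C\|\nabla u\|_{L^N(\Omega)}$ for all $u\in W^{1,N}_0(\Omega)$.
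\end{theorem}

\begin{proof}
The term $j=k$ gives necessity. For sufficiency, define $r$ by $|B_r|^{N/m}=2^NC^N|B_1|$. Construct $v$ as in Lemma \ref{lem:comparison}, with the exponent $m$ instead of $N$ in the definition of $t$. Then $\int_\Omega w^m\,dx=t^m|B_r|$, and \eqref{eq:cone} becomes
$$\int_{B_{2r}}|\nabla(t\eta)|^N\,dx\le2^N|B_1|\,t^N=C^{-N}\|w\|_{L^m(\Omega)}^N\le\int_\Omega|\nabla w|^N\,dx.$$
So the energy of $v$ does not exceed that of $u$, and the comparison of the $L^q$ norms now holds for all $q\ge m$. By Theorem \ref{thm:moser}, the supremum is at most $c_N|B_{2r}|$.
\end{proof}

\end{document}
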